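\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DC}{{\rm DC}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Regularity threshold for H\"older continuity]{The sharp regularity threshold for H\"older continuity of the Lyapunov exponent of almost reducible quasi-periodic cocycles}
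\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the frequency be Diophantine with exponent $\tau$. We prove that the Lyapunov exponent is $1/2$-H\"older continuous at every quasi-periodic $SL(2,\R)$ cocycle which is almost reducible in the Sobolev space $H^{2\tau}$. This covers $C^k$ for all integers $k\ge2\tau$; the earlier requirement was $k>17\tau+2$. Likewise, $H^{2\tau}$ small potentials have $1/2$-H\"older integrated density of states. The number $2\tau$ cannot be lowered: we construct $C^\infty$ Schr\"odinger cocycles, almost reducible in $C^s$ for all $s<2\tau$, at which the Lyapunov exponent has no H\"older exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=\R^d/\Z^d$. A frequency $\alpha\in\R^d$ and a continuous map $A:\T^d\to SL(2,\C)$ define the quasi-periodic cocycle
$$(\alpha,A):\T^d\times\C^2\to\T^d\times\C^2,\qquad(\theta,v)\mapsto(\theta+\alpha,A(\theta)v),$$
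whose Lyapunov exponent is
$$L(\alpha,A)=\lim_{n\to\infty}\frac1n\int_{\T^d}\ln\|A(\theta+(n-1)\alpha)\cdots A(\theta)\|\,d\theta .$$
How $L$ varies with $A$ is decided by the smoothness of $A$. It is continuous on analytic cocycles \cite{BJ,Bou}, but it has discontinuities in the $C^0$ topology \cite{Boc} and even in the $C^\infty$ topology \cite{WY}. Cai, Chavaudret, You and Zhou \cite{CCYZ} proved that it is $1/2$-H\"older continuous at cocycles which are almost reducible with sufficiently many derivatives. In this paper we find the exact number of derivatives that is needed.

Write $|n|=\max_i|n_i|$ and $\|x\|_\T={\rm dist}(x,\Z)$. We say that $\alpha\in\DC(\kappa,\tau)$ if
$$\|\la n,\alpha\ra\|_\T\ge\kappa|n|^{-\tau}\qquad\text{for all }n\in\Z^d\setminus\{0\},$$
and that $\alpha$ is \emph{Diophantine} if this holds for some $\kappa,\tau>0$. Necessarily $\kappa\le1/2$ and $\tau\ge d$. We denote by $H^s$ the Sobolev spaces, and by $C^s$ the usual spaces, which are H\"older spaces when $s$ is not an integer.

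Let $\mathcal X$ be $H^s$ or $C^s$, and let $2\T^d=\R^d/2\Z^d$. A continuous $SL(2,\R)$ cocycle $(\alpha,A)$ is \emph{$\mathcal X$ almost reducible} if there are $Z_j\in C^0(2\T^d,SL(2,\R))$ such that $Z_j(\cdot+\alpha)AZ_j^{-1}$ converges in $\mathcal X$ to a constant. The $C^{k',k}$ almost reducibility of \cite{CCYZ} is the case $\mathcal X=C^k$, with the additional requirements $A\in C^{k'}$ and $Z_j\in C^k$. All the conjugacies that we construct are real analytic, so both our positive and our negative results apply to that notion.

\begin{Theorem}\label{main}
Let $\alpha\in\DC(\kappa,\tau)$ and let $(\alpha,A)$ be $H^{2\tau}$ almost reducible. Then there is $K=K(\alpha,A)$ such that
\begin{equation}\label{holder}
|L(\alpha,A)-L(\alpha,\tilde A)|\le K\|A-\tilde A\|_\infty^{1/2}\quad\text{for all }\tilde A\in C^0(\T^d,SL(2,\C)).
\end{equation}
In particular, \eqref{holder} holds if $(\alpha,A)$ is $C^k$ almost reducible for an integer $k\ge2\tau$ or a real number $k>2\tau$.
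\end{Theorem}

The main application is to the Schr\"odinger operators
$$(H_{V,\theta}u)_k=u_{k+1}+u_{k-1}+V(\theta+k\alpha)u_k$$
on $\ell^2(\Z)$, with $V$ real. The equation $H_{V,\theta}u=Eu$ corresponds to the cocycle
$$S_E^V=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}.$$
Let $\cN_V$ be the integrated density of states (IDS).

\begin{Theorem}\label{ids}
There are $c,K>0$, depending only on $d$ and $\tau$, such that the following holds if $\alpha\in\DC(\kappa,\tau)$ and $\|V\|_{H^{2\tau}}\le c\kappa^2$.
\begin{enumerate}
\item $|\cN_V(E)-\cN_V(E')|\le K|E-E'|^{1/2}$ for all $E,E'\in\R$.
\item If also $V\in C^s$ with $s>\tau$, then $(\alpha,S_E^V)$ is $C^{s'}$ almost reducible for every $E$ in the spectrum and every $0\le s'<s-\tau$.
\end{enumerate}
\end{Theorem}

Below $2\tau$ derivatives, H\"older continuity is lost altogether, however smooth the cocycle itself may be. Put
$$\gamma_\tau(\alpha)=\liminf_{|n|\to\infty}|n|^\tau\|\la n,\alpha\ra\|_\T .$$

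\begin{Theorem}\label{counter}
Let $\alpha$ be Diophantine, and let $\tau\ge1$ satisfy $\gamma_\tau(\alpha)<\infty$. For every $0\le s_0<2\tau$ there are potentials $V\in C^\infty(\T^d,\R)$, arbitrarily small in $C^{s_0}$, such that
\begin{enumerate}
\item $(\alpha,S_2^V)$ is $C^s$ almost reducible for every $s<2\tau$;
\item neither $\cN_V$ nor $E\mapsto L(\alpha,S_E^V)$ is H\"older continuous at $E=2$, with any positive exponent.
\end{enumerate}
\end{Theorem}

We can also settle the borderline case, for each Diophantine frequency.

\begin{Theorem}\label{iff}
Let $\alpha$ be Diophantine and let $k\ge1$ be an integer. The following are equivalent.
\begin{enumerate}
\item $\alpha\in\DC(\kappa,k/2)$ for some $\kappa>0$.
\item Every $C^k$ almost reducible cocycle $(\alpha,A)$ satisfies \eqref{holder} for some $K$.
\item $\cN_V$ is $1/2$-H\"older continuous for all $V$ small enough in $C^k$.
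\end{enumerate}
\end{Theorem}

\begin{Remark}
Frequencies $\alpha\in\DC(\kappa,\tau)$ with $\gamma_\tau(\alpha)<\infty$ exist for $d=1$ and every $\tau\ge1$, by continued fractions. They also exist for $\tau=d$ in every dimension. Hence the best constant in the condition $k\ge D_0\tau$ of \cite{CCYZ} is $D_0=2$. For the golden mean, $C^2$ is sufficient and no $C^s$ with $s<2$ is. For almost every $\alpha\in\R^d$, every $C^s$ with $s>2d$ is sufficient and $C^{2d}$ is not.
\end{Remark}

\begin{Remark}
Proposition \ref{border} shows that, when $2\tau\notin\N$, the space $H^{2\tau}$ in Theorem \ref{ids}(1) cannot be replaced by the H\"older space $C^{2\tau}$. It also shows that the power $\kappa^2$ is optimal: take $d=\tau=1$ and $\alpha=[0;a,a,\dots]$ with $a$ large. The constant in Theorem \ref{main} has to depend on $A$ (Remark \ref{dep}), but it is uniform near constant cocycles (Theorem \ref{local}).
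\end{Remark}

Let us review the earlier results. For analytic potentials, Goldstein and Schlag \cite{GS} obtained H\"older continuity for one strongly Diophantine frequency when the exponent is positive. The exponent $1/2$, which is optimal because of the edges of the spectrum, was reached for small analytic potentials by Hadj Amor \cite{Am}, using Eliasson's scheme \cite{El}. Avila and Jitomirskaya \cite{AJ} reached it for analytically almost reducible one-frequency cocycles.

In finite regularity, the first result is that of \cite{CCYZ}, with $k\ge550\tau$. The closest work to ours is by Cai \cite{Cai}. He proved \eqref{holder} and the corresponding bound for the IDS when $k>17\tau+2$, which is the best earlier condition that we know of. He also proved almost reducibility for $k>14\tau+2$, with a loss of $2\tau+2$ derivatives. See \cite{CGH,CLSW} for recent developments of that scheme. X.~Wang and You \cite{XWY} obtained $1/2$-H\"older continuity for certain very rough potentials, such as Weierstrass functions. They assume exponential Fourier decay with respect to a modified length on $\Z$, so their result is complementary to ours.

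On the negative side, Avila, Last, Shamis and Zhou \cite{ALSZ} studied the failure of H\"older continuity for well approximated frequencies. Xu and Zhang \cite{XZ} constructed large Gevrey potentials for which $L$ is discontinuous in the energy. In Theorem \ref{counter}, by contrast, the frequency is Diophantine, the potential is small and the cocycle is almost reducible.

We close with a description of the proofs. At Fourier scale $N$, the small divisors are at least $\delta\approx N^{-\tau}$. Making a parabolic matrix $\delta$-close to a normal one takes a conjugacy $B$ with $|B|^2\approx\delta^{-1}$. A perturbation of size $N^{-k}$ then becomes $\delta^{-1}N^{-k}$, and this has to be small compared with $\delta$. This explains the number $2\tau$.

To attain it, we rescale the constant part at every step of a KAM scheme whose scales grow only geometrically. In $H^{2\tau}$ the successive corrections are square summable, but need not be summable, so we cannot bound $\delta|B|^2$ pointwise. The key point is that $B$ behaves like a matrix valued Riesz product: first order terms cancel on integration, and $\delta\|B\|_{L^8}^2$ stays bounded. A large sieve inequality turns this into a bound along every orbit. The counterexamples are obtained by repeatedly multiplying a positive ground state by a factor which varies slowly along orbits.

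Several ingredients are borrowed. Resonances are removed by rotations as in \cite{MP,El}. Diagonal rescaling as the source of the exponent $1/2$, and the passage to the IDS, follow \cite{AJ,CCYZ}. Summing small divisors by means of their separation is due to R\"ussmann \cite{Ru1}, and slow schemes with polynomial approximation appear in \cite{Ru2,Po}. Herman \cite{He} used Sobolev spaces to reach the critical regularity for invariant curves of constant type. The counterexamples combine ground states and homogenization, as in Kozlov's work \cite{Ko}, with successive conjugations in the spirit of \cite{AK}.

\section{Preliminaries}

For a $2\times2$ matrix $X$, we write $\|X\|$ for the operator norm, $|X|$ for the Hilbert--Schmidt norm, $X^\circ=X-\frac12(\tr X)I$ for the traceless part, and $\adj X$ for the adjugate. Note that $|\adj X|=|X|$. The rotation by the angle $2\pi\varphi$ is $R_\varphi$.

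For a function $f$ on the torus we put $f^\pm=f(\cdot\pm\alpha)$. We write $\|f\|_p$ for the $L^p$ norm of $|f|$, and
$$\|f\|_{H^s}^2=\sum_n(1+|n|)^{2s}|\hat f(n)|^2,\qquad |f|_r=\sup_{|\Im\theta|<r}|f(\theta)|,$$
the latter for analytic $f$. We will use the Hausdorff--Young inequality $\|\hat f\|_{\ell^4}\le\|f\|_{4/3}$, and the Cauchy estimate $\|f\|_{C^s}\le K_{s,d}\,r^{-s}|f|_r$ for $r\le1$.

A \emph{polynomial} of degree at most $N$ is a real, possibly matrix valued, trigonometric polynomial with frequencies in $\{n\in\Z^d:|n|\le N\}$. For a \emph{twisted polynomial}, the frequencies lie instead in one coset of $\Z^d$ in $\frac12\Z^d$. A twisted polynomial $W$ is $\Z^d$-periodic up to sign, so expressions which are even in $W$ are functions on $\T^d$.

We call $(N,\delta)$ a \emph{scale} if $N\ge1$ is an integer, $0<\delta\le10^{-3}$, and
\begin{equation}\label{scale}
\|\la n,\alpha\ra\|_\T\ge4\delta\qquad\text{for }0<|n|\le4N .
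\end{equation}

\subsection{Constant matrices}
For $C\in SL(2,\R)$, let $s_1\ge s_2$ be the singular values of $C^\circ$, and put $\nu(C)=s_1-s_2$. Then
\begin{equation}\label{lip}
|\nu(C)-\nu(C')|\le2|C-C'| .
\end{equation}
Since $\nu(C)^2=|C^\circ|^2-2|\det C^\circ|$, the number $\nu(C)$ is the modulus of the off-diagonal entry in a unitary triangularization of $C$.

\begin{Lemma}\label{const}
Let $C\in SL(2,\R)$ and $\delta>0$.
\begin{enumerate}
\item There is $P\in SL(2,\R)$ with $\|P\|^2\le\max(1,\nu(C)/\delta)$, $\nu(PCP^{-1})\le\delta$ and $|PCP^{-1}|\le|C|$.
\item If $\|C^\circ\|>2\nu(C)$, there is $S\in SL(2,\R)$ with $\|S\|^2\le2$ such that $SCS^{-1}$ is symmetric or a rotation, and $|SCS^{-1}|\le|C|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $C^\circ\ne0$. After conjugation by a rotation, $C^\circ=\left(\begin{smallmatrix}0&\pm s_1\\ \pm s_2&0\end{smallmatrix}\right)$. Conjugation by ${\rm diag}(t^{-1/2},t^{1/2})$ replaces $(s_1,s_2)$ by $(s_1/t,ts_2)$. For $1\le t\le t_*:=\sqrt{s_1/s_2}\in[1,\infty]$, this does not increase $|C|$, and $0\le s_1/t-ts_2\le\nu(C)/t$. For (1), take $t=\min(t_*,\max(1,\nu(C)/\delta))$. For (2), take $t=t_*\le\sqrt2$.
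\end{proof}

\subsection{Sums along orbits}
For a continuous $f$ on $\T^d$, put
$$[f]_\delta=\sup_\theta\sum_{0\le k\le1/\delta}|f(\theta+k\alpha)| .$$
This quantity increases as $\delta$ decreases. The next lemma is a form of the large sieve inequality.

\begin{Lemma}\label{sieve}
If $(N,\delta)$ is a scale and $f$ is a polynomial of degree at most $N$, then $[f]_\delta\le2\pi3^d\delta^{-1}\|f\|_1$.
\end{Lemma}

\begin{proof}
Let $\mathcal F_N$ be the Fej\'er kernel on $\T$, with Fourier coefficients $(1-|n|/N)_+$. Then $f=f*(2\mathcal F_{2N}-\mathcal F_N)^{\otimes d}$. Hence $|f|\le g:=|f|*(2\mathcal F_{2N}+\mathcal F_N)^{\otimes d}$, and $g$ is a polynomial of degree at most $2N$ with mean $3^d\|f\|_1$.

The function $\psi(t)=(\sin t/t)^2$ is at least $1/2$ on $[0,1]$. It has integral $\pi$, and its Fourier transform is supported in $[-1/\pi,1/\pi]$. By Poisson summation and \eqref{scale}, $\sum_{k\in\Z}\psi(\delta k)g(\theta+k\alpha)=\pi\delta^{-1}\hat g(0)$.
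\end{proof}

\begin{Lemma}\label{cone}
Let $0<\delta\le10^{-3}$, and let $C\in SL(2,\R)$ satisfy $\nu(C)\le\delta$. If $G\in C^0(\T^d,SL(2,\C))$ and $[G-C]_\delta\le1/50$, then $|L(\alpha,G)-L(\alpha,C)|\le100\delta$.
\end{Lemma}

\begin{proof}
After a unitary conjugation, $\|C-D\|\le\delta$, where $D={\rm diag}(\lambda,\lambda^{-1})$ and $\ln|\lambda|=L(\alpha,C)$. Put $T=\lceil1/(100\delta)\rceil\le1/(50\delta)$ and $b=|\lambda|^T$. Then $\sum_{0\le k<T}\|G(\theta+k\alpha)-D\|\le1/25$. Expanding the $T$-th iterate $G_T$ gives
$$\|G_T(\theta)-D^T\|\le b(e^{1/25}-1)\le b/20 .$$
So $TL(\alpha,G)\le\ln b+1$.

If $b\le2$, then $TL(\alpha,G)\ge0\ge\ln b-1$. If $b>2$, then $G_T(\theta)$ preserves the cone $\{|v_2|\le|v_1|\}$, and on this cone it multiplies $|v_1|$ by at least $b/2$. Again $TL(\alpha,G)\ge\ln b-1$.
\end{proof}

\subsection{The integrated density of states}
We recall some standard facts \cite{AS,CS}. For continuous $V$, the function $\cN_V$ is continuous. For every $\theta$, it is the limit of the normalized eigenvalue counting functions of the restrictions of $H_{V,\theta}$ to long intervals. In particular,
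\begin{equation}\label{shift}
\cN_V(E-\|V-V'\|_\infty)\le\cN_{V'}(E).
\end{equation}
The Thouless formula $L(\alpha,S_z^V)=\int\ln|z-E|\,d\cN_V(E)$ holds for all $z\in\C$. For $E\in\R$ and $\eta>0$ it gives
\begin{equation}\label{th1}
L(\alpha,S^V_{E+i\eta})-L(\alpha,S^V_E)\ge\tfrac{\ln2}2\,\big(\cN_V(E+\eta)-\cN_V(E-\eta)\big).
\end{equation}
If $H_{V,\theta}\le2$, then $\cN_V(2)=1$, and the formula also gives
\begin{equation}\label{th2}
L(\alpha,S^V_{2+\eta})-L(\alpha,S^V_2)\ge(\ln2)\big(1-\cN_V(2-\eta)\big).
\end{equation}

\section{Quantitative estimates of almost reducibility}

\subsection{Resonances and the cohomological equation}
Given a scale $(N,\delta)$, we call $C\in SL(2,\R)$ \emph{central} if $\|C^\circ\|\le2\delta$.

\begin{Lemma}\label{coh}
Let $(N,\delta)$ be a scale, and let $C\in SL(2,\R)$ satisfy $\nu(C)\le\delta$. There is an $SL(2,\R)$ valued twisted polynomial $Q$ of degree at most $N/2$, with $\|Q(\theta)\|^2\le2$, which has the following properties.
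\begin{enumerate}
\item The matrix $\bar C=Q^+CQ^{-1}$ is constant, and $|\bar C|\le|C|$. If $C$ is central then $Q=I$. Otherwise $\nu(\bar C)=0$.
\item Let $\Phi$ be a traceless polynomial of degree at most $N$. Put $\bar\Phi=Q\Phi Q^{-1}$ and $\Psi=\bar\Phi-\int\bar\Phi$. There is a traceless polynomial $Y$ of degree at most $2N$ such that
\begin{equation}\label{hom}
\bar C^{-1}Y^+\bar C=Y-\Psi
\end{equation}
and, for an absolute constant $K$ and every $\Omega\subset\Z^d$,
\begin{equation}\label{russ}
\sum_{n\in\Omega}|\hat Y(n)|\le K\delta^{-1}\|\hat\Psi\|_{\ell^4(\Omega)} .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $x_n=\la n,\alpha\ra$ and $\mathcal M_nX=e^{2\pi ix_n}\bar C^{-1}X\bar C-X$. We choose $Q$, and a set $\Sigma\subset\T$ of at most three points, so that every frequency $n$ of $\Psi$ satisfies
\begin{equation}\label{div}
|\mathcal M_nX|\ge2\,{\rm dist}(x_n,\Sigma)\,|X|\quad\text{for all }X,\qquad{\rm dist}(x_n,\Sigma)\ge\delta .
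\end{equation}
Such frequencies satisfy $0<|n|\le2N$, and $|n|\le N$ if $Q$ is constant.

If $C$ is central, take $Q=I$ and $\Sigma=\{0\}$. Here $\|C^{-1}\|\le2$, so
$$|C^{-1}XC-X|=|C^{-1}(XC^\circ-C^\circ X)|\le8\delta|X| .$$
Now \eqref{div} follows from \eqref{scale} and $|e^{2\pi ix}-1|\ge4\|x\|_\T$.

If $C$ is not central, let $S$ be given by Lemma \ref{const}(2). Suppose first that $SCS^{-1}$ is symmetric. Take $Q=S$ and $\Sigma=\{0\}$. The map $X\mapsto\bar C^{-1}X\bar C$ is self-adjoint and positive, and $|te^{2\pi ix}-1|\ge2\|x\|_\T$ for all $t>0$. So \eqref{div} holds.

Suppose now that $SCS^{-1}=R_\varphi$. There are two cases.
\begin{itemize}
\item (Non-resonant case) If $\|2\varphi-x_n\|_\T\ge\delta$ for all $0<|n|\le N$, take $Q=S$ and $\bar\varphi=\varphi$.
\item (Resonant case) If $\|2\varphi-x_{n_*}\|_\T<\delta$ for some $0<|n_*|\le N$, take $Q=R_{-\la n_*,\theta\ra/2}S$ and $\bar\varphi=\varphi-x_{n_*}/2$. Then $\|2\bar\varphi\|_\T<\delta$, so $\|2\bar\varphi\pm x_n\|_\T\ge3\delta$ for $0<|n|\le2N$.
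\end{itemize}
In both cases $\bar C=R_{\bar\varphi}$, and $X\mapsto\bar C^{-1}X\bar C$ is unitary with eigenvalues $1$ and $e^{\pm4\pi i\bar\varphi}$. So \eqref{div} holds with $\Sigma=\{0,\pm2\bar\varphi\}$.

Define $\hat Y(n)=-\mathcal M_n^{-1}\hat\Psi(n)$ at the frequencies of $\Psi$, and $\hat Y(n)=0$ elsewhere. Then $Y$ is real and traceless, and solves \eqref{hom}. The points $x_n$ with $|n|\le2N$ are $4\delta$-separated in $\T$. Summing over the frequencies of $\Psi$, we get
$$\sum_n{\rm dist}(x_n,\Sigma)^{-4/3}\le6\sum_{i\ge1}(i\delta)^{-4/3}.$$
H\"older's inequality now gives \eqref{russ}.
\end{proof}

\subsection{The Sobolev case}
Let $\alpha\in\DC(\kappa,\tau)$, and let $A:\T^d\to SL(2,\R)$ satisfy
\begin{equation}\label{small}
\|A-A_*\|_{H^{2\tau}}\le\eps\kappa^2,\qquad A_*\in SL(2,\R),\quad|A_*|\le M .
\end{equation}
From here to the end of Section \ref{s41}, the constants $K$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on $d,\tau,M$. Put
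$$N_j=100^j,\qquad\delta_j=10^{-3}\kappa(4N_j)^{-\tau},\qquad\Lambda=\delta_j/\delta_{j+1}=100^\tau .$$
Each $(N_j,\delta_j)$ with $j\ge0$ is a scale. For $j\ge0$, let $A^{(j)}$ be the sum of the Fourier modes of $A$ with $|n|\le N_j/2$. Put $A^{(-1)}=A_*$, and
$$\Delta_j=A^{(j)}-A^{(j-1)},\qquad a_j=\delta_j^{-2}\|A-A^{(j-1)}\|_2 .$$
By Parseval's identity and the Sobolev embedding (recall that $2\tau>d/2$),
\begin{equation}\label{aj}
\sum_{j\ge0}a_j^2\lesssim\eps^2,\qquad\|\Delta_j\|_2\le a_j\delta_j^2,\qquad\|A-A^{(j-1)}\|_\infty\lesssim\eps\kappa^2 .
\end{equation}

\begin{Proposition}\label{kam}
There is $\eps_0=\eps_0(d,\tau,M)>0$ such that the following holds if $\eps\le\eps_0$. For each $j\ge0$ there are $C_j\in SL(2,\R)$, a twisted polynomial $W_j$ of degree at most $3N_{j-1}$, and an analytic function $\beta_j:\T^d\to[\frac12,2]$, such that $B_j=\beta_jW_j$ takes values in $SL(2,\R)$ and
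\begin{equation}\label{bounds}
|C_j|\le2M,\qquad\nu(C_j)\le\delta_j,\qquad\|W_j\|_8^2\le8M\delta_j^{-1}.
\end{equation}
Moreover, if $F_j$ is defined by
$$B_j^+A^{(j)}B_j^{-1}=C_j(I+F_j),$$
then there is a polynomial $\Phi_j$ of degree at most $N_j$ with
\begin{equation}\label{Fj}
|F_j|\lesssim|\Phi_j|+|A-A^{(j)}|\ \text{ pointwise},\qquad\|\Phi_j\|_{4/3}\lesssim\eps\delta_j .
\end{equation}
\end{Proposition}

\begin{proof}
We keep track of the two numbers
$$\mu_j=\delta_j^{-1}\|F_j\|_{4/3},\qquad u_j=\delta_j\|W_j\|_8^2 .$$
Let $W_0$ be the constant given by Lemma \ref{const}(1) for $A_*$ and $\delta_0$. Put $\beta_0=1$ and $C_0=W_0A_*W_0^{-1}$. Then $|C_0|\le M$, $u_0\le2M$ and $\mu_0\lesssim a_0$. The later terms will have the form
\begin{equation}\label{rec}
W_{j+1}=P_j(I+Y_j)Q_jW_j,\qquad\beta_{j+1}=\beta_j(1+\det Y_j)^{-1/2},
\end{equation}
where $Y_j$ is a traceless polynomial of degree at most $2N_j$, and $\|Y_j\|_\infty$ is at most an absolute constant times $\mu_j$.

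Assume that $W_j,\beta_j,C_j$ have been constructed in this form for $j\le J$, that they satisfy \eqref{bounds}, and that
\begin{equation}\label{ind}
\sum_{j\le J}\mu_j^2\le\eps .
\end{equation}
In particular $\beta_j=1+O(\eps)$. Steps 1 and 2 describe the passage from $j$ to $j+1$, for any $j\le J$. Steps 3 and 4 verify the hypotheses for $J+1$.

\smallskip
\noindent\textbf{Step 1: replacing $F_j$ by a polynomial.}
Put $e_j=\sum_{0\le i<j}2^{i-j}\mu_i^2$. Then
\begin{equation}\label{ej}
2e_{j+1}=e_j+\mu_j^2,\qquad\sum_{j\le J}e_j\le\eps .
\end{equation}
Let $p_k$ be the Taylor polynomial of $(1+x)^{-1/2}$ of degree $k$. Its error is at most $2|x|^{k+1}$ for $|x|\le1/2$. So the polynomial $\tilde\beta_j=\prod_{0\le i<j}p_{j-i}(\det Y_i)$ satisfies
$$|\tilde\beta_j/\beta_j-1|\lesssim e_j,\qquad\deg\tilde\beta_j\le\sum_{i<j}4(j-i)N_i\le5N_{j-1}.$$
Since $B_j^{-1}=\beta_j\adj W_j$, we have $F_j^\circ=\beta_j\beta_j^+(C_j^{-1}W_j^+A^{(j)}\adj W_j)^\circ$. Define
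$$\Phi_j=\tilde\beta_j\tilde\beta_j^+\,(C_j^{-1}W_j^+A^{(j)}\adj W_j)^\circ .$$
This is a traceless polynomial of degree at most $N_j/2+16N_{j-1}\le N_j$. It satisfies $|\Phi_j-F_j^\circ|\lesssim e_j|\Phi_j|$ and $|\Phi_j|\le2|F_j|$.

Apply Lemma \ref{coh} to $C_j$ and $\Phi_j$ at the scale $(N_j,\delta_j)$. This gives $Q_j$, $\bar C_j$, $\bar\Phi_j$, $\Psi_j$ and $Y_j$. We call the index $j$ central if $C_j$ is central. Put $\Gamma_j=\int\bar\Phi_j$. By \eqref{russ}, the Hausdorff--Young inequality and \eqref{hom},
\begin{equation}\label{Y}
\|Y_j\|_\infty\lesssim\mu_j,\qquad|\Gamma_j|\lesssim\mu_j\delta_j,\qquad\|\Psi_j\|_\infty+\|\Phi_j\|_\infty\lesssim\mu_j,
\end{equation}
and the first constant is absolute.

It remains to estimate the trace of $F_j$. Taking determinants in the definition of $F_j$ gives
$$(1+\tfrac12\tr F_j)^2=\det A^{(j)}-\det F_j^\circ .$$
The right side is uniformly close to $1$, by \eqref{aj} and \eqref{Y}. As $\T^d$ is connected and $\|F_j\|_{4/3}$ is small, $1+\frac12\tr F_j$ is the positive square root. Hence $|\tr F_j|\lesssim|A-A^{(j)}|+|F_j^\circ|^2$, and
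\begin{equation}\label{FPhi}
|F_j-\Phi_j|\lesssim(\mu_j+e_j)|\Phi_j|+|A-A^{(j)}| .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the conjugation.}
For small traceless $Y$, put
$$\cE(Y)=(1+\det Y)^{-1/2}(I+Y)\in SL(2,\R).$$
The map $\cE$ commutes with conjugations, and $\cE(Y)^{-1}=\cE(-Y)$. The product $\cE(Y-\Psi)\cE(-Y)$ equals $I$ when $\Psi=0$, so Taylor's formula gives
$$\cE(Y-\Psi)\cE(-Y)=I-\Psi+O\big((|Y|+|\Psi|)|\Psi|\big).$$
Put $\bar F_j=Q_jF_jQ_j^{-1}$ and $C_j'=\bar C_j\cE(\Gamma_j)$. By \eqref{hom}, the map $\cE(Y_j)Q_j$ conjugates $C_j(I+F_j)$ to
\begin{align*}
&\bar C_j\,\cE(Y_j-\Psi_j)(I+\bar F_j)\cE(-Y_j)\\
&\qquad=\bar C_j\Big(I+\Gamma_j+(\bar F_j-\bar\Phi_j)+O\big(\mu_j(|\Psi_j|+|F_j|)\big)\Big).
\end{align*}
Let $P_j$ be given by Lemma \ref{const}(1) for $C_j'$ and $\delta_{j+1}$, and put $C_{j+1}=P_jC_j'P_j^{-1}$. By \eqref{lip}, $\nu(C_j')\le\nu(\bar C_j)+K|\Gamma_j|$. Therefore, for small $\eps$,
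\begin{equation}\label{P}
\|P_j\|^2\le\Lambda(1+K|\Gamma_j|/\delta_j)\ \text{ if $j$ is central},\qquad\|P_j\|=1\ \text{ otherwise}.
\end{equation}

Define $W_{j+1}$ and $\beta_{j+1}$ by \eqref{rec}, so that $B_{j+1}=P_j\cE(Y_j)Q_jB_j$. The degree of $W_{j+1}$ is at most $3N_{j-1}+\frac52N_j\le3N_j$. We have $\nu(C_{j+1})\le\delta_{j+1}$ and $|C_{j+1}|\le(1+K\mu_j\delta_j)|C_j|$, and hence $|C_{J+1}|\le2M$. Finally, the computation above and \eqref{FPhi} give
$$B_{j+1}^+A^{(j)}B_{j+1}^{-1}=C_{j+1}(I+D_{j+1}),$$
where
\begin{equation}\label{D}
|D_{j+1}|\lesssim(\mu_j+e_j)(|\Phi_j|+|\Gamma_j|)+|A-A^{(j)}| .
\end{equation}
Thus
\begin{equation}\label{newF}
F_{j+1}=D_{j+1}+C_{j+1}^{-1}B_{j+1}^+\Delta_{j+1}B_{j+1}^{-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the size of the perturbation.}
By \eqref{rec} and \eqref{P}, $u_{j+1}\lesssim u_j\lesssim1$. We apply H\"older's inequality, with $\frac18+\frac12+\frac18=\frac34$, to the last term of \eqref{newF}. Its $L^{4/3}$ norm is $O(a_{j+1}\delta_{j+1})$. Together with \eqref{D}, this yields
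$$\mu_{j+1}\le K(\mu_j+e_j)\mu_j+Ka_{j+1}\le\tfrac12\mu_j+Ka_{j+1}.$$
By \eqref{aj},
\begin{equation}\label{mu}
\sum_{j\le J+1}\mu_j^2\lesssim\eps^2 .
\end{equation}
So \eqref{ind} holds for $J+1$ if $\eps_0$ is small.

\smallskip
\noindent\textbf{Step 4: the size of the conjugacy.}
We must show that $u_{J+1}\le8M$. From \eqref{rec}, \eqref{Y}, \eqref{P} and $\Lambda\ge100$ we get
\begin{equation}\label{crude}
u_{j+1}\le2u_j\ \text{ if $j$ is central},\qquad u_{j+1}\le\tfrac12u_j\ \text{ otherwise}.
\end{equation}
Put $\sigma_j=\mu_j^2+a_j^2+e_j+\eps\delta_j$, so that $\sum_{j\le J}\sigma_j\lesssim\eps$.

\smallskip
\noindent\textbf{Claim.} \emph{If $j-1$ and $j$ are both central, then $u_{j+1}\le(1+K\sigma_j)u_j$.}
\smallskip

In this case $Q_{j-1}=Q_j=I$. The twisted polynomial $\widetilde W=P_{j-1}W_{j-1}$ has degree at most $3N_{j-2}$, and $W_j=(I+P_{j-1}Y_{j-1}P_{j-1}^{-1})\widetilde W$. So
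\begin{equation}\label{Wt}
|W_j-\widetilde W|\lesssim\mu_{j-1}|W_j| .
\end{equation}
Consider the polynomial
$$\Theta=\tilde\beta_{j-1}\tilde\beta_{j-1}^+\,C_j^{-1}\widetilde W^+\Delta_j\adj\widetilde W .$$
The frequencies of $\Delta_j$ satisfy $|n|>50N_{j-2}$, and the other factors have total degree at most $16N_{j-2}$. Hence $\hat\Theta$ vanishes on
$$\Omega=\{n\in\Z^d:|n|\le24N_{j-2}\}.$$

We compare $\Phi_j$ with $\Theta$. By \eqref{ej}, $\mu_{j-1}^2+e_{j-1}=2e_j$, and so $|\tilde\beta_{j-1}/\beta_j-1|\lesssim e_j$. Therefore \eqref{newF} and \eqref{Wt} give
$$\|F_j-D_j-\Theta\|_{4/3}\lesssim(\mu_{j-1}+e_j)a_j\delta_j\lesssim\sigma_j\delta_j .$$
By \eqref{D} and \eqref{FPhi}, the norms $\|D_j\|_{4/3}$ and $\|F_j-\Phi_j\|_{4/3}$ are $O(\sigma_j\delta_j)$ as well. The Hausdorff--Young inequality for $\Phi_j-\Theta$ now shows that $\|\hat\Phi_j\|_{\ell^4(\Omega)}\lesssim\sigma_j\delta_j$. By \eqref{russ},
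\begin{equation}\label{low}
|\Gamma_j|\lesssim\sigma_j\delta_j,\qquad\sum_{n\in\Omega}|\hat Y_j(n)|\lesssim\sigma_j .
\end{equation}

Next we expand the Hilbert--Schmidt norm and use \eqref{Wt}:
\begin{align*}
|(I+Y_j)W_j|^8&=|W_j|^8+8\tr\big(Y_j|W_j|^6W_jW_j^T\big)+O(\mu_j^2|W_j|^8)\\
&=|W_j|^8+8\tr\big(Y_j|\widetilde W|^6\widetilde W\widetilde W^T\big)+O(\sigma_j|W_j|^8).
\end{align*}
The function $|\widetilde W|^6\widetilde W\widetilde W^T$ is a polynomial with frequencies in $\Omega$, and its $L^1$ norm is $O(\|W_j\|_8^8)$. So, by \eqref{low}, integration gives
$$\|(I+Y_j)W_j\|_8^8\le(1+K\sigma_j)\|W_j\|_8^8 .$$
Also $\|P_j\|^2\le\Lambda(1+K\sigma_j)$, by \eqref{P} and \eqref{low}. This proves the Claim.

Split the central indices into maximal runs of consecutive integers. By \eqref{crude}, the first index of a run costs a factor of at most $2$. Unless that index is $0$, the index before it gains a factor $\frac12$. The Claim covers all other central indices. Hence
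$$u_{J+1}\le2e^{K\eps}u_0\le8M,$$
which closes the induction. Finally, \eqref{Fj} follows from \eqref{FPhi} and \eqref{mu}.
\end{proof}

\subsection{Differentiable almost reducibility}

\begin{Theorem}\label{ar}
Assume \eqref{small} with $\eps\le\eps_0$. If $A\in C^s$ with $s>\tau$, then $(\alpha,A)$ is $C^{s'}$ almost reducible for all $0\le s'<s-\tau$.
\end{Theorem}

\begin{proof}
We keep the notation of the preceding proof, and $o(1)$ refers to $j\to\infty$. Note that $\mu_j,e_j\to0$. By \eqref{rec} and \eqref{P}, $\|W_{j+1}\|_\infty^2\le\Lambda(1+K\mu_j)\|W_j\|_\infty^2$. Hence $\|W_j\|_\infty^2\le N_j^{\tau+o(1)}$. Jackson's theorem and the logarithmic bound for the Lebesgue constants give $\|A-A^{(j)}\|_\infty\le N_j^{-s+o(1)}$. Then \eqref{D} and \eqref{newF} give
$$\|F_{j+1}\|_\infty\le o(1)\|F_j\|_\infty+N_j^{\tau-s+o(1)},$$
so $\|F_j\|_\infty\le N_j^{\tau-s+o(1)}$.

It follows that the $SL(2,\R)$ valued maps $G_j=C_j^{-1}B_j^+AB_j^{-1}$ tend uniformly to $I$. Moreover $G_j^\circ=\beta_j\beta_j^+\sum_{l\ge j}\Pi_{j,l}$, where
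$$\Pi_{j,j}=(C_j^{-1}W_j^+A^{(j)}\adj W_j)^\circ,\qquad\Pi_{j,l}=(C_j^{-1}W_j^+\Delta_l\adj W_j)^\circ\quad(l>j).$$
The polynomial $\Pi_{j,l}$ has degree at most $N_l$ and supremum at most $N_l^{\tau-s+o(1)}$. Bernstein's inequality, applied to each $\det Y_i$ in $\ln\beta_j=-\frac12\sum_{i<j}\ln(1+\det Y_i)$, shows that $\|\beta_j\|_{C^k}\le K_kN_j^k$ for all integers $k\ge0$. By Bernstein's inequality again and interpolation,
$$\|G_j^\circ\|_{C^{s'}}\le\sum_{l\ge j}N_l^{s'+\tau-s+o(1)}\longrightarrow0 .$$
For large $j$ we have $G_j=(1-\det G_j^\circ)^{1/2}I+G_j^\circ$, so $G_j\to I$ in $C^{s'}$. It remains to pass to a subsequence along which $C_j$ converges.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}\label{s41}
We first prove a uniform local statement.

\begin{Theorem}\label{local}
There are $\eps,K>0$, depending only on $d,\tau,M$, such that \eqref{holder} holds whenever $\alpha\in\DC(\kappa,\tau)$ and $A$ satisfies \eqref{small}.
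\end{Theorem}

\begin{proof}
Let $\eta=\|A-\tilde A\|_\infty>0$. With the notation of Proposition \ref{kam},
$$B_j^+\tilde AB_j^{-1}-C_j=C_jF_j+\sum_{l>j}B_j^+\Delta_lB_j^{-1}+B_j^+(\tilde A-A)B_j^{-1}.$$
We estimate the three terms by Lemma \ref{sieve}, using \eqref{aj}, \eqref{bounds} and \eqref{Fj}:
\begin{align*}
[F_j]_{\delta_j}&\lesssim[\Phi_j]_{\delta_j}+\sum_{l>j}[\Delta_l]_{\delta_l}\lesssim\eps,\\
\sum_{l>j}[B_j^+\Delta_lB_j^{-1}]_{\delta_j}&\lesssim\sum_{l>j}[W_j^+\Delta_l\adj W_j]_{\delta_l}\lesssim\sum_{l>j}\delta_l^{-1}\delta_j^{-1}a_l\delta_l^2\lesssim\eps,\\
[B_j^+(\tilde A-A)B_j^{-1}]_{\delta_j}&\lesssim\eta\,\big[|W_j|^2\big]_{\delta_j}\lesssim\eta\delta_j^{-2}.
\end{align*}
Fix $\eps\le\eps_0$ so small that $\eta\le\eps\delta_j^2$ implies $[B_j^+\tilde AB_j^{-1}-C_j]_{\delta_j}\le1/50$. The same bound then holds with $A$ in place of $\tilde A$.

If $\eta\le\eps\delta_0^2$, take the largest $j$ with $\eta\le\eps\delta_j^2$. Conjugation preserves $L$, so two applications of Lemma \ref{cone} give
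$$|L(\alpha,A)-L(\alpha,\tilde A)|\le200\delta_j\le200\Lambda(\eta/\eps)^{1/2}.$$

If $\eta>\eps\delta_0^2$, then by \eqref{aj} both $A$ and $\tilde A$ are uniformly $O(\eta)$-close to $A_*$. Put $\delta=K_1\eta^{1/2}$ with $K_1=K_1(d,\tau,M)$ large. Suppose that $\delta\le10^{-3}$, and take $P$ from Lemma \ref{const}(1) for $A_*$ and $\delta$. Then
$$[P(\tilde A-A_*)P^{-1}]_\delta\le K\eta\delta^{-2}\le1/50,$$
and likewise for $A$. So Lemma \ref{cone} gives \eqref{holder} again. If instead $\delta>10^{-3}$, then $\eta\gtrsim1$, and both exponents lie between $0$ and $\ln(M+K\eta)\lesssim\eta^{1/2}$.
\end{proof}

Now let $(\alpha,A)$ be $H^{2\tau}$ almost reducible. The substitution $\theta=2\theta'$ turns a cocycle on $2\T^d$ with frequency $\alpha$ into a cocycle on $\T^d$ with frequency $\alpha/2\in\DC(\kappa/2,\tau)$. So there is a continuous conjugacy $Z$ such that Theorem \ref{local} applies to $Z^+AZ^{-1}$. Since
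$$\|Z^+(\tilde A-A)Z^{-1}\|_\infty\le\|Z\|_\infty^2\|\tilde A-A\|_\infty,$$
we obtain \eqref{holder}. The last assertion of the theorem follows from the embeddings of the spaces $C^k$ in question into $H^{2\tau}$.\qed

\subsection{Proof of Theorem \ref{ids}}
If $c$ is small, the spectrum lies in $[-3,3]$. For $|E|\le3$, Theorems \ref{ar} and \ref{local} apply to $A=S_E^V$ and $A_*=S_E^0$, with $M=4$. The first gives (2). The second, with $\tilde A=S^V_{E+i\eta}$, gives by \eqref{th1}
$$\cN_V(E+\eta)-\cN_V(E-\eta)\le K\eta^{1/2}\qquad(|E|\le3,\ \eta>0).$$
This proves (1).\qed

\subsection{Ground states}
From now on $\alpha$ is a fixed Diophantine frequency. For a positive real analytic function $y$ on $\T^d$, put
$$V_y=2-\frac{y^++y^-}{y},\qquad m(y)=\int y^2\int\frac1{yy^+}.$$
Both are unchanged when $y$ is multiplied by a positive constant. We call $y$ \emph{normalized} if $\int(yy^+)^{-1}=1$. For normalized $y$ we put
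$$h=\frac1{yy^+},\qquad\rho=\frac{y^2}{m(y)}.$$
These two functions have mean $1$. We let $\chi$ be the analytic solution of $\chi^+-\chi=h-1$ with mean zero.

Put $U_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $Z_y=U_\chi\left(\begin{smallmatrix}1/y&0\\-y^-&y\end{smallmatrix}\right)$. For any potential $V$, multiplying out the matrices gives
\begin{equation}\label{red}
Z_y^+S_2^VZ_y^{-1}=U_{-1}U_\chi\begin{pmatrix}1&0\\q&1\end{pmatrix}U_{-\chi},\qquad q=y^2(V-V_y).
\end{equation}
In particular, $(\alpha,S_2^{V_y})$ is analytically conjugate to the constant $U_{-1}$.

If $u_k=y(k\alpha)g_k$ with $g$ real and finitely supported, then
\begin{equation}\label{form}
\la u,(2-H_{V_y,0})u\ra=\sum_ky(k\alpha)\,y((k+1)\alpha)\,(g_{k+1}-g_k)^2 .
\end{equation}
Thus $H_{V,\theta}\le2$ for $V=V_y$, and for uniform limits of such potentials.

We obtain lower bounds on the density of states as follows. Choose a set of sites in $\Z$, called cuts, of density $D>0$. Suppose that for any two consecutive cuts there is $u\ne0$, supported strictly between them, for which \eqref{form} is at most $\eta\|u\|^2$. These vectors are mutually orthogonal, both for the scalar product and for the form \eqref{form}. So the min-max principle gives
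\begin{equation}\label{minmax}
1-\cN_{V_y}(2-\eta)\ge D .
\end{equation}

\begin{Lemma}\label{mass}
There are arbitrarily small $\eta>0$ with $1-\cN_{V_y}(2-\eta)\ge\frac15(m(y)\eta)^{1/2}$.
\end{Lemma}

\begin{proof}
Normalize $y$, and cut at the multiples of a large integer $\ell$. Between the cuts $a$ and $a+\ell$, put
$$\xi_k=\sum_{a\le i<k}h(i\alpha)=k-a+O(1),\qquad g_k=\sin(\pi\xi_k/\xi_{a+\ell}).$$
Then \eqref{form} is at most $\pi^2/\xi_{a+\ell}$. By unique ergodicity, $\|u\|^2=(\frac12+o(1))m(y)\ell$ as $\ell\to\infty$, uniformly in $a$. Since $2\pi^2<20$, \eqref{minmax} holds with $D=1/\ell$ and $\eta=20/(m(y)\ell^2)$.
\end{proof}

\begin{Remark}\label{dep}
The number $m(y)$ can be arbitrarily large. So Lemma \ref{mass} and \eqref{th2} show that the constant in \eqref{holder} is not uniform even among analytically reducible cocycles.
\end{Remark}

Let $X\ge2$. We say that $y$ has \emph{complexity at most $X$} if $\ln y$ extends holomorphically to $|\Im\theta|<1/X$, with first partial derivatives bounded there by $X$. Every positive analytic function has finite complexity. The following lemma is the inductive step of both constructions. It is proved in the Appendix.

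\begin{Lemma}\label{two}
For each integer $r\ge2$ there is $p=p(r,\alpha)\ge1$ with the following properties. Let $y$ be normalized, with complexity at most $X$. Then $h,\rho,\chi$ are bounded by $X^p$ on $|\Im\theta|<1/(2X)$.

Further, let $T>0$ and $n\in\Z^d$, and let $\omega\in[-\frac12,\frac12]$ be congruent to $\la n,\alpha\ra$ modulo $1$. Assume that
$$|n|\ge2X,\qquad\zeta:=(1+T)|\omega|\le X^{-p}.$$
Write $x=\la n,\theta\ra$ and $f_T(x)=4\pi^2(T^2\sin^22\pi x-T\cos2\pi x)$. Then there are real analytic functions $G_0,G_1,G_2$ on $\T^d$ such that $w=\exp(T\cos2\pi x+G_0)$ satisfies
\begin{equation}\label{inc}
y^2(V_y-V_{yw})=\rho\,\big(\omega^2f_T(x)+G_1\big)+G_2,
\end{equation}
and
$$|G_0|_{1/|n|}\le X^p\zeta,\qquad|G_1|_{1/|n|}\le X^p\zeta^3,\qquad|G_2|_{1/|n|}\le X^p\zeta^{r+1}.$$
\end{Lemma}

In both constructions we start from $y_0=1$. We apply Lemma \ref{two} to $y_{j-1}$, with parameters $r_j,T_j,n_j$, to get $w_j$. We then let $y_j$ be the normalization of $y_{j-1}w_j$. We write $\omega_j,\zeta_j$ for the corresponding values of $\omega,\zeta$, and we put
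$$m_j=m(y_j),\qquad v_j=V_{y_j}-V_{y_{j-1}},\qquad V=\sum_{j\ge1}v_j .$$
Dividing \eqref{inc} by $y_{j-1}^2$ gives
\begin{equation}\label{vj}
v_j=-m_{j-1}^{-1}\big(\omega_j^2f_{T_j}(\la n_j,\theta\ra)+G_1\big)-y_{j-1}^{-2}G_2 .
\end{equation}

\subsection{Proof of Theorem \ref{counter}}
We will make $m_{j-1}$ larger than any power of $|n_j|$. By \eqref{vj}, this makes $V$ smooth.

\smallskip
\noindent\textbf{Choice of the vectors.}
Call $n\ne0$ \emph{good} if $\|\la n,\alpha\ra\|_\T\le(\gamma_\tau(\alpha)+1)|n|^{-\tau}$, and \emph{admissible} if $\|\la n,\alpha\ra\|_\T\le|n|^{-1/2}$. There are infinitely many good vectors, and the large ones are admissible.

Let $\alpha\in\DC(\kappa_0,\tau_0)$. For each large integer $N$, Dirichlet's theorem gives $0<|n|\le N$ with $\|\la n,\alpha\ra\|_\T\le1/N$. This $n$ is admissible, and $|n|\ge(\kappa_0N)^{1/\tau_0}$. So the gaps between the values of $\ln\ln\ln|n|$ at admissible vectors tend to zero at infinity. On this scale, two large good vectors which are far apart can therefore be joined by a chain of admissible ones, with steps between $\ln3$ and $\ln5$.

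We thus obtain admissible vectors $n_1,n_2,\dots$ such that $n_1$ is good and as large as we wish, infinitely many $n_j$ are good, and $\ell_j=\ln|n_j|$ satisfies
\begin{equation}\label{ell}
\ell_j^3\le\ell_{j+1}\le\ell_j^5 .
\end{equation}
Put $\ell_0=\ell_1^{1/3}$, $T_0=0$ and $X_0=2$. For $j\ge1$ put
$$T_j=\ell_j^6,\qquad X_j=|n_j|^2,$$
and let $r_j$ be the largest integer $r\in[2,\ell_{j-1}]$ with $p(r,\alpha)\le\ell_{j-1}$. Below, $|n_1|$ is large, and $o(1)$ denotes quantities which tend to zero as $\ell_j\to\infty$, uniformly in $j$ and in the sequence. Note that $r_j\to\infty$ as $\ell_j\to\infty$, and that
$$X_{j-1}^{p(r_j,\alpha)}\le e^{2\ell_{j-1}^2}=|n_j|^{o(1)},\qquad\zeta_j\le|n_j|^{-1/3}.$$

Suppose that $y_{j-1}$ has complexity at most $X_{j-1}$. Then Lemma \ref{two} applies. By Cauchy's estimate, the first derivatives of $\ln y_j$ are at most $X_{j-1}+K_d(1+T_j)|n_j|\le X_j$ on $|\Im\theta|<1/(2|n_j|)$. So $y_j$ has complexity at most $X_j$, and the construction continues.

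\smallskip
\noindent\textbf{Smoothness and smallness.}
The oscillation of $\ln y_j$ on $\T^d$ is at most $\sum_{1\le i\le j}(2T_i+2)\le3T_j$. By normalization, $y_j$ takes the value $1$. Hence, on $\T^d$,
\begin{equation}\label{logy}
|\ln y_j|\le3T_j,\qquad\ln(y_{j-1}w_j)=T_j\big(\cos2\pi\la n_j,\theta\ra+o(1)\big).
\end{equation}
Consider the two integrals in $m(y_{j-1}w_j)$. The first is at least $\frac13e^{(1-o(1))T_j}$, since the cosine is at least $\frac12$ on a set of measure $\frac13$. The second is at least $e^{-o(1)T_j}$, by Jensen's inequality. With \eqref{ell}, this gives
\begin{equation}\label{mj}
m_j\ge e^{T_j/2}\ge|n_{j+1}|^{\ell_j/2}\qquad(j\ge1).
\end{equation}

From \eqref{inc} we get, for all $j\ge1$,
\begin{equation}\label{v1}
|y_{j-1}^2v_j|_{1/|n_j|}\le|n_j|^{o(1)}\omega_j^2 .
\end{equation}
We claim that, for $j\ge2$,
\begin{equation}\label{v2}
|v_j|_{1/|n_j|}\le|n_j|^{-t_j},\qquad t_j:=\min(\ell_{j-1}/2,\,r_j/3)-1 .
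\end{equation}
Indeed, \eqref{v1} for $v_1$ and \eqref{v2} for the earlier indices give $\|V_{y_{j-1}}\|_\infty\le1$. So $y=y_{j-1}$ satisfies $y^+/y\le3$, and $y^{-2}=hy^+/y\le3h$ on $\T^d$. On the strip $|\Im\theta|<1/X_{j-1}$, the modulus of $y$ differs from its value at $\Re\theta$ by a factor of at most $e^d$. Hence $|y^{-2}|_{1/|n_j|}\le|n_j|^{o(1)}$. Now \eqref{v2} follows from \eqref{vj} and \eqref{mj}.

Since $t_j\to\infty$ as $\ell_j\to\infty$, Cauchy's estimates show that $V\in C^\infty$. They also show that $\sum_{j\ge2}\|v_j\|_{C^{s_0}}\to0$ as $|n_1|\to\infty$. As $n_1$ is good, \eqref{v1} gives $\|v_1\|_{C^{s_0}}\le|n_1|^{s_0-2\tau+o(1)}$. So $V$ can be made arbitrarily small in $C^{s_0}$.

\smallskip
\noindent\textbf{Almost reducibility.}
Fix $s<2\tau$, and let $j\to\infty$ along the indices for which $n_j$ is good. We use \eqref{red} with $y=y_{j-1}$. By Lemma \ref{two} and Cauchy's estimate, $\|\chi\|_{C^s}\le|n_j|^{o(1)}$. Since $\ell_{j+1}\ge\ell_{j-1}^9$, \eqref{logy} gives
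$$|y^2|_{1/X_{j-1}}\le e^{2d+6T_{j-1}}\le|n_{j+1}| .$$
By \eqref{v1} and \eqref{v2}, the function $q=y^2\sum_{i\ge j}v_i$ satisfies
$$\|q\|_{C^s}\le|n_j|^{s-2\tau+o(1)}+K_{s,d}\sum_{i>j}|n_i|^{s+1-t_i}\le|n_j|^{s-2\tau+o(1)}.$$
Hence $Z_y^+S_2^VZ_y^{-1}\to U_{-1}$ in $C^s$. This proves (1).

\smallskip
\noindent\textbf{Failure of H\"older continuity.}
We apply \eqref{minmax} to $y=y_{j-1}w_j$. For each $i\in\Z$, cut at an integer nearest to $(i+\frac12)/|\omega_j|$. The cuts have density $|\omega_j|$. Take $g=1$ strictly between two consecutive cuts, and $g=0$ elsewhere.

Only two terms of \eqref{form} remain, and $\cos2\pi k\omega_j\le-\frac12$ at the sites involved. On the other hand, $\cos2\pi k\omega_j\ge\frac12$ at some site between the cuts. By \eqref{logy}, the ratio of \eqref{form} to $\|u\|^2$ is at most $2e^{-(2-o(1))T_j}\le e^{-\ell_j^3}$. Moreover $\|V-V_{y_j}\|_\infty\le|n_{j+1}|^{-1}\le e^{-\ell_j^3}$, by \eqref{v2}. So \eqref{minmax} and \eqref{shift} give
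$$\cN_V(2)-\cN_V\big(2-2e^{-\ell_j^3}\big)\ge|\omega_j|\ge\kappa_0e^{-\tau_0\ell_j}.$$
This excludes every H\"older exponent for $\cN_V$ at $E=2$. By \eqref{th2}, it does the same for the Lyapunov exponent.\qed

\subsection{Proof of Theorem \ref{iff}}
We need examples at the threshold itself.

\begin{Proposition}\label{border}
Let $\alpha$ be Diophantine, $\tau>0$ and $\gamma_\tau(\alpha)<\gamma<\infty$. There is a potential $V$ with
$$\|V\|_{H^{2\tau}}+\|V\|_{C^{2\tau}}\le K(d,\tau)\gamma^2$$
such that neither $\cN_V$ nor $E\mapsto L(\alpha,S_E^V)$ is $1/2$-H\"older continuous at $E=2$. If $2\tau\notin\N$, then $\|V\|_{C^{2\tau}}$ can be made arbitrarily small. If $\gamma_\tau(\alpha)=0$, then $(\alpha,S_2^V)$ can be made $C^{2\tau}$ almost reducible.
\end{Proposition}

\begin{proof}
Fix $T\in(0,1]$, and take $T_j=T$ and $r_j=2$ for all $j$. Suppose that $y_{j-1}$ has been chosen, and let $n_j$ tend to infinity through vectors with $|n_j|^\tau|\omega_j|\le\gamma$. Lemma \ref{two} eventually applies. By \eqref{vj},
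$$v_j=-m_{j-1}^{-1}\omega_j^2f_T(\la n_j,\theta\ra)+v_j',\qquad|v_j'|_{1/|n_j|}=O(|n_j|^{-3\tau}),$$
where the constant may depend on $y_{j-1}$ and $\gamma$. So $v_j'\to0$ in $H^{2\tau}$ and in $C^{2\tau}$. Also $G_0\to0$ uniformly and $\omega_j\to0$. By the Riemann--Lebesgue lemma,
$$m_j\longrightarrow m_{j-1}\Big(\int_0^1e^{2T\cos2\pi x}\,dx\Big)^2\ge m_{j-1}(1+T^2)^2 .$$

We may therefore choose $n_j$ so that $m_j\ge(1+T^2)^j$, both norms of $v_j'$ are at most $2^{-j}T\gamma^2$, and $|n_j|\ge4|n_{j-1}|$ if $j\ge2$. Next we choose $\eta_j\le1/j$ as in Lemma \ref{mass} for $y_j$. We take the later vectors so large that $\|V-V_{y_j}\|_\infty\le\eta_j$. By \eqref{shift},
$$\cN_V(2)-\cN_V(2-2\eta_j)\ge\tfrac15(m_j\eta_j)^{1/2}.$$
Since $m_j\to\infty$, the function $\cN_V$ is not $1/2$-H\"older continuous at $2$. By \eqref{th2}, neither is the Lyapunov exponent.

The function $V-\sum_jv_j'$ is a constant of size $O(T\gamma^2)$ plus a lacunary series. The frequencies of this series are $\pm n_j$ and $\pm2n_j$, and the corresponding coefficients are
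$$O\big(T\gamma^2(1+T^2)^{-j}|n_j|^{-2\tau}\big).$$
Here the constants depend only on $d$ and $\tau$. As $\sum_{j\ge1}T^2(1+T^2)^{-2j}\le1$, we get $\|V\|_{H^{2\tau}}\le K\gamma^2$ for every $T$. For $T=1$, the triangle inequality gives $\|V\|_{C^{2\tau}}\le K\gamma^2$. If $2\tau\notin\N$, a lacunary series with coefficients $O(|n|^{-2\tau})$ has bounded $C^{2\tau}$ norm, by the classical estimate for Weierstrass functions. In that case $\|V\|_{C^{2\tau}}\le KT\gamma^2$, and $T$ may be taken small.

If $\gamma_\tau(\alpha)=0$, then at each step $|n_j|^\tau|\omega_j|$, and hence $\|v_j\|_{C^{2\tau}}$, can be made as small as we wish. By \eqref{red}, we can then ensure that $Z_{y_j}^+S_2^VZ_{y_j}^{-1}$ is within $1/j$ of $U_{-1}$ in $C^{2\tau}$, for every $j$.
\end{proof}

In Theorem \ref{iff}, (1) implies (2) and (3) by Theorems \ref{main} and \ref{ids}. If (1) fails, then $\gamma_{k/2}(\alpha)=0$. Proposition \ref{border}, with $\tau=k/2$ and $\gamma$ arbitrarily small, then shows that (2) and (3) fail.\qed

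\section{Appendix: Proof of Lemma \ref{two}}

Here $X^{O(1)}$ denotes a power of $X$ whose exponent depends only on $r$ and $\alpha$. Since $X\ge2$, such powers absorb constants.

The functions $h$ and $\rho$ are positive with mean $1$, and the first derivatives of their logarithms are at most $2X$ on $|\Im\theta|<1/X$. Comparing with a cube of side $1/X$, we see that they are bounded by $K_dX^d$ on that strip. Since $\alpha$ is Diophantine, solving a difference equation $u^+-u=f-\int f$ costs a factor $X^{O(1)}$, if we give up a width $1/(4rX)$ of the strip. We will solve fewer than $2r$ such equations in succession. So $\chi$, and the functions $k_l,\psi_l,\chi_l$ defined below, are bounded by $X^{O(1)}$ on $|\Im\theta|<1/(2X)$.

Put
$$\cL w=\frac{w^+-w}{h}+\frac{w^--w}{h^-}.$$
Direct computation gives
\begin{gather}
y^2(V_y-V_{yw})=\cL w/w,\label{Lw}\\
\cL(fg)=(\cL f)g+f^+\frac{g^+-g}h+f^-\frac{g^--g}{h^-}.\label{prod}
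\end{gather}

\noindent\textbf{The correctors.}
Let $\chi_0=1$ and $\chi_1=0$. For $1\le l\le r$, put
$$k_l=\sum_{i=1}^l\frac1{i!}\Big(\chi_{l-i}^+h^{i-1}+(-1)^i\chi_{l-i}^-(h^-)^{i-1}\Big),\qquad b_l=\int k_l .$$
Thus $k_1=0$, $k_2=(h+h^-)/2$ and $b_2=1$. For $2\le l\le r$, we define $\psi_l$ and $\chi_l$ recursively by
$$\psi_l-\psi_l^-=b_l\rho-k_l,\qquad\int h\psi_l=0,\qquad\chi_l^+-\chi_l=h\psi_l,\qquad\int\chi_l=0 .$$
The first equation is solvable because $\int\rho=1$. The second condition fixes the additive constant in $\psi_l$, and makes the third equation solvable. So $\cL\chi_l+k_l=b_l\rho$ for $2\le l\le r$.

\smallskip
\noindent\textbf{The expansion.}
Let $\phi(x)=e^{T\cos2\pi x}$, so that $\phi''/\phi=f_T$. Put $z=x+\omega\chi(\theta)$. Modulo $1$ we have $z^+=z+\omega h$ and $z^-=z-\omega h^-$. Define
$$w=\sum_{l=0}^r\omega^l\chi_l\,\phi^{(l)}(z).$$
By \eqref{prod},
\begin{align*}
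\cL\big(\chi_l\phi^{(l)}(z)\big)=(\cL\chi_l)\phi^{(l)}(z)&+\chi_l^+\frac{\phi^{(l)}(z+\omega h)-\phi^{(l)}(z)}h\\
&+\chi_l^-\frac{\phi^{(l)}(z-\omega h^-)-\phi^{(l)}(z)}{h^-}.
\end{align*}
We expand both numerators to order $r-l$ by Taylor's formula, and collect the powers of $\omega$. This gives
\begin{equation}\label{exp}
\cL w=\rho\sum_{l=2}^rb_l\,\omega^l\phi^{(l)}(z)+\mathcal R,
\end{equation}
where
\begin{multline*}
\mathcal R=\omega^{r+1}\sum_{l=0}^r\int_0^1\frac{(1-t)^{r-l}}{(r-l)!}\Big(\chi_l^+h^{r-l}\phi^{(r+1)}(z+t\omega h)\\
-\chi_l^-(-h^-)^{r-l}\phi^{(r+1)}(z-t\omega h^-)\Big)\,dt .
\end{multline*}
No negative power of $h$ remains. This is the reason for using the variable $z$: the function $1/h$ need not be bounded by a power of $X$.

\smallskip
\noindent\textbf{The estimates.}
We work on $|\Im\theta|<1/|n|\le1/(2X)$, where $|\Im x|\le d$. Let $u\in\C$ satisfy $\zeta|u|\le1$. For $l\le r+1$, the explicit form of $\phi$ gives
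\begin{gather*}
\frac{\phi(x+\omega u)}{\phi(x)}=1+O(\zeta|u|),\qquad\frac{\omega^l\phi^{(l)}(x+\omega u)}{\phi(x)}=O(\zeta^l),\\
\frac{\omega^2\phi''(x+\omega u)}{\phi(x)}=\omega^2f_T(x)+O(\zeta^3|u|),
\end{gather*}
with constants depending only on $r$ and $d$. If $p$ is large, these estimates apply to $u=\chi$, $\chi+th$ and $\chi-th^-$.

It follows that $|w/\phi(x)-1|\le X^{O(1)}\zeta\le\frac12$. So $G_0=\ln(w/\phi(x))$ is well defined, and $|G_0|\le X^{O(1)}\zeta$. Put
$$G_1=\frac1w\sum_{l=2}^rb_l\,\omega^l\phi^{(l)}(z)-\omega^2f_T(x),\qquad G_2=\frac{\mathcal R}w .$$
Since $b_2=1$, we have $|G_1|\le X^{O(1)}\zeta^3$. Also $|G_2|\le X^{O(1)}\zeta^{r+1}$. Finally, \eqref{inc} follows from \eqref{Lw} and \eqref{exp}. Taking $p$ large enough completes the proof.\qed

\end{document}
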